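\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{A quadratic companion of the Dobbertin function through relative trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} In 2021, Zheng, Kan, Li, Peng and Tang used the trace of a quadratic extension to construct almost perfect nonlinear (APN) functions. To our knowledge, the only infinite family of non-power APN functions known in dimensions prime to $6$ is $x^3+a^{-1}{\rm Tr}^n_1(a^3x^9)$. In this paper we turn to extensions of degree five. Let $q=2^m$, let $T$ be the trace from $\F_{q^5}$ to $\F_q$, and put
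$f(x)=x^3+T(x)x^2+T(x)^3+T(x^3+x^{q+1}+x^{q^2+1})$.
We prove that, for every $m$, the derivative of $f$ in every direction outside $\F_q$ is two-to-one. We determine the differential spectrum and the extended Walsh spectrum of $f$. We also show that $f$ is not a small modification of any APN function, and that for $m\ge 6$ the construction works in no other odd extension degree $k\ge3$. The function $f$ arises as the leading term of the Dobbertin power function at the point $1$. The result falls short of a new APN family: the remaining $q-1$ derivatives are $q$-to-one, so $f$ is APN only for $m=1$.

\medskip

\section{Introduction}

A function $F:\F_{2^n}\to\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if the derivative $x\mapsto F(x+a)+F(x)$ is two-to-one for every $a\neq0$. Such functions give the best possible protection against differential cryptanalysis. A central problem is to construct them by methods that work in infinitely many dimensions.

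The known methods depend strongly on the prime factors of $n$; see Table~\ref{table1}. In even dimension there are many constructions, and even exponentially many inequivalent functions \cite{KZ}. There are also large families when $3\mid n$. When $\gcd(n,6)=1$, we know only of the power functions and of the family of \cite{BCL09}. The prime $5$ plays a role in a single family, namely the Dobbertin function $x^{q^4+q^3+q^2+q-1}$ over $\F_{q^5}$ \cite{Dob}, whose Walsh spectrum was determined very recently \cite{Kol}.

\begin{table}[h]
\centering
\caption{Dimensions reached by some infinite families of APN functions}
\label{table1}
\begin{tabular}{|l|l|l|}
\hline
Dimension & Construction & Source\\ \hline
all $n$ & $x^3+a^{-1}{\rm Tr}^n_1(a^3x^9)$ & \cite{BCL09}\\ \hline
$n=2m$ & bivariate functions $(xy,G(x,y))$ & \cite{Car11,Tan}\\ \hline
$n=2m$ & relative trace functions and their perturbations & \cite{ZKLPT,ZKLPT2,SQL}\\ \hline
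$n=3m$ & binomials and trivariate functions & \cite{BCL08,LZLQ,GK}\\ \hline
$n=5m$ & the Dobbertin power function & \cite{Dob}\\ \hline
\end{tabular}
\end{table}

Zheng, Kan, Li, Peng and Tang \cite{ZKLPT} used the relative trace to split a function over $\F_{q^2}$ into two coordinates, and then chose the coordinates separately. We do the same over $\F_{q^k}$, where $q=2^m$ and $k\geq3$ is odd. Let $T$ be the trace from $\F_{q^k}$ to $\F_q$. We study the quadratic functions
\begin{equation}\label{fk}
f_k(x)=x^3+T(x)x^2+T(x)^3+T(x^3)+S(x),\qquad S(x)=\sum_{i=1}^{(k-1)/2}T\big(x^{q^i+1}\big).
\end{equation}
Say that a function is \emph{APN outside} a subspace $V$ if its derivative in each direction $a\notin V$ is two-to-one. Our main result is that $f_5$ is APN outside $\F_q$ for every $m$ (Theorem~\ref{main}). Thus all but $2^{n/5}-1$ of its $2^n-1$ derivatives are two-to-one. Moreover, all but $2^{n/5}-1$ of its components have the Walsh values of a Gold function (Theorem~\ref{walsh}).

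Our aim was a new infinite family of APN functions in dimension $5m$, and we did not reach it. For $m\geq2$ the derivatives of $f_5$ in the directions of $\F_q^*$ are not two-to-one, and we do not know how to repair them. In particular, this paper does not improve any known lower bound on the number of APN functions.

Three ideas in the proof come from earlier work. The use of an $\F_q$-quadratic form as one coordinate is due to Carlet \cite{Car11}. Perturbing a product by terms such as $T(x)^2y^2$, and then using the degree of an element over the subfield, goes back to Knuth's binary semifields \cite{Knu}. The dimension count in Lemma~\ref{key} is a very simple instance of the linear analogue of Kneser's theorem \cite{HLX}.

Section~2 fixes the notation and reduces the problem to a pair of equations. Section~3 contains the results on $f_5$ and treats the other degrees $k$. Section~4 states two open problems. The appendix explains how $f_5$ is obtained from the Dobbertin function.

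\section{Preliminaries}

Let $q=2^m$, let $k\geq3$ be odd, and put $n=km$, $K=\F_q$ and $E=\F_{q^k}$. We write $\tr_E$ and $\tr_K$ for the absolute traces, so that $\tr_E=\tr_K\circ T$. Since $k$ is odd, $T$ is the identity on $K$. Hence
\[
E=E_0\oplus K,\qquad E_0=\ker T .
\]
The $K$-bilinear form $T(xy)$ is nondegenerate on $E$, and $E_0$ is the orthogonal complement of $K$. The form is therefore nondegenerate on $E_0$. It is also alternating on $E_0$, because $T(x^2)=T(x)^2$.

The \emph{polar form} of a quadratic function $F$ on $E$ is the $\F_2$-bilinear map
\[
B_F(a,b)=F(a+b)+F(a)+F(b)+F(0).
\]
Each nonempty fibre of the derivative in direction $a$ is a coset of $\ker B_F(a,\cdot)$. So this derivative is two-to-one exactly when the kernel is $\{0,a\}$.

For $\lambda\in E^*$, the \emph{component} $\tr_E(\lambda F)$ has the radical
\[
R_\lambda=\{a\in E:\ \tr_E(\lambda B_F(a,b))=0\ \text{for all } b\in E\}.
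\]
The \emph{Walsh transform} is $W_F(c,\lambda)=\sum_{x\in E}(-1)^{\tr_E(cx+\lambda F(x))}$. We use the following standard fact \cite{CarBook}. If $r=\dim_{\F_2}R_\lambda$, then $r\equiv n\pmod 2$, the value $|W_F(c,\lambda)|$ equals $2^{(n+r)/2}$ for exactly $2^{n-r}$ elements $c$, and it is zero for all other $c$.

\begin{lem}\label{polar}
Let $a=\alpha+u$ and $b=\beta+v$, where $\alpha,\beta\in E_0$ and $u,v\in K$. Then
\begin{equation}\label{B}
B_{f_k}(a,b)=\big[\alpha^2\beta+\alpha\beta^2+u^2\beta+v^2\alpha+T(\alpha^2\beta+\alpha\beta^2)\big]+T(\alpha\beta),
\end{equation}
and the expression in square brackets lies in $E_0$. Consequently, $B_{f_k}(a,b)=0$ if and only if
\begin{equation}\label{system}
\begin{cases}
T(\alpha\beta)=0,\\
\alpha^2\beta+\alpha\beta^2+u^2\beta+v^2\alpha\in K.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Write $x=\xi+z$ with $\xi\in E_0$ and $z=T(x)$. Then $x^3+zx^2=x^2\xi=\xi^3+z^2\xi$. Applying $T$ gives $T(x^3)+z^3=T(\xi^3)$. Thus
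\begin{equation}\label{split}
f_k(x)=\big[\xi^3+T(\xi^3)+z^2\xi\big]+S(x).
\end{equation}
The bracket in \eqref{split} takes its values in $E_0$, and its polar form is the bracket in \eqref{B}. Since $T(a^{q^i}b)=T(ab^{q^{k-i}})$, the polar form of $S$ is
\[
\sum_{i=1}^{k-1}T\big(ab^{q^i}\big)=T(a)T(b)+T(ab)=T(\alpha\beta).
\]
This proves \eqref{B}. The two summands of \eqref{B} lie in $E_0$ and in $K$, so their sum is zero only if both are zero. Finally, the bracket equals $w+T(w)$, where $w=\alpha^2\beta+\alpha\beta^2+u^2\beta+v^2\alpha$. It vanishes if and only if $w\in K$.
\end{proof}

\section{A family of functions that are APN outside a subfield}

In Subsections A and B we take $k=5$ and write $f=f_5$. Since $5$ is prime, every element of $E\setminus K$ has degree $5$ over $K$. This applies in particular to every nonzero element of $E_0$.

\subsection{The derivatives}

Both of our theorems rest on the next lemma.

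\begin{lem}\label{key}
Let $\alpha,\beta\in E_0$ be linearly independent over $K$. Then $T(\alpha\beta)$, $T(\alpha^3\beta)$ and $T(\alpha\beta^3)$ are not all zero.
\end{lem}

\begin{proof}
Suppose that all three vanish. We also have $T(\alpha^4)=T(\alpha)^4=0$, $T(\beta^4)=0$ and $T(\alpha^2\beta^2)=T(\alpha\beta)^2=0$. Hence $T(\alpha^i\beta^{4-i})=0$ for $0\le i\le 4$. It follows that the four elements
\[
\alpha^3,\quad \alpha^2\beta,\quad \alpha\beta^2,\quad \beta^3
\]
are orthogonal to both $\alpha$ and $\beta$. They therefore lie in a $K$-subspace of $E$ of dimension $5-2=3$, and so they are linearly dependent. Dividing by $\alpha^3$, we see that $\beta/\alpha$ has degree at most $3$ over $K$. This forces $\beta/\alpha\in K$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{main}
Let $m\geq1$, $q=2^m$, and let $T$ be the trace from $\F_{q^5}$ to $\F_q$. The function
\[
f(x)=x^3+T(x)x^2+T(x)^3+T\big(x^3+x^{q+1}+x^{q^2+1}\big)
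\]
over $\F_{q^5}$ has the following properties.

i) For every $a\notin\F_q$, the derivative of $f$ in direction $a$ is two-to-one.

ii) For every $a\in\F_q^*$, the derivative of $f$ in direction $a$ is $q$-to-one.
\end{thm}

\begin{proof}
We keep the notation of Lemma~\ref{polar} and solve $B_f(a,b)=0$ for $b$.

$i)$ Here $\alpha\neq0$. By \eqref{system}, we have $T(\alpha\beta)=0$ and
\begin{equation}\label{cubic}
\alpha^2\beta+\alpha\beta^2+u^2\beta+v^2\alpha=\kappa
\end{equation}
for some $\kappa\in K$. Multiply \eqref{cubic} by $\alpha$ and apply $T$. We obtain
\[
T(\alpha^3\beta)+T(\alpha\beta)^2+u^2T(\alpha\beta)+v^2T(\alpha)^2=\kappa T(\alpha),
\]
that is, $T(\alpha^3\beta)=0$. Multiplying by $\beta$ instead gives $T(\alpha\beta^3)=0$. By Lemma~\ref{key}, we have $\beta=c\alpha$ for some $c\in K$. Equation \eqref{cubic} now reads
\[
(c^2+c)\alpha^3+(cu^2+v^2)\alpha+\kappa=0 .
\]
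As $\alpha$ has degree $5$ over $K$, all the coefficients vanish. Hence $c\in\F_2$ and $v=cu$, which means that $b\in\{0,a\}$.

$ii)$ Here $\alpha=0$ and $u\neq0$, so \eqref{system} says that $u^2\beta\in K$. Since $E_0\cap K=\{0\}$, this is equivalent to $\beta=0$. Thus the kernel is $K$.
\end{proof}

\begin{rmk}
{\rm Larger exceptional subspaces are much easier to obtain. The function $(xy,x^3)$ on $K^2$ is APN outside the line $x=0$, which has dimension $n/2$. Next, let $C_1,C_2$ be binary cubic forms such that $yC_1+xC_2$ has no nontrivial zero over $K$. Then $(xy,\ zx+C_1(x,y),\ zy+C_2(x,y))$ on $K^3$ is APN outside the line $x=y=0$, which has dimension $n/3$. In both examples the coordinate $xy$ alone forces the $(x,y)$-parts of $a$ and $b$ to be proportional. In Theorem~\ref{main}, the coordinate $S$ only forces $\alpha$ and $\beta$ to be orthogonal in a four-dimensional space. The rest of the work is done by Lemma~\ref{key}.}
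\end{rmk}

One might suspect that $f$ is a slightly altered APN function. The next result shows that this is not so for large $m$, whether one alters values or components.

\begin{prop}\label{far}
Let $g$ be any APN function over $\F_{q^5}$, of any algebraic degree.

i) The functions $f$ and $g$ agree in at most $q^4(\sqrt{2q}+\frac12)$ points.

ii) Let $U\subseteq E$ be an $\F_2$-subspace. Suppose that, for each nonzero $\lambda\in U$, the function $\tr_E(\lambda f)$ differs from a component of $g$ by an affine function. Then $\dim_{\F_2}U\le 4m+1$.
\end{prop}

\begin{proof}
$i)$ Since $B_f$ vanishes on $K\times K$, the function $f$ is affine on each coset of $K$. Let $A$ be the set of points in one coset at which $f=g$. If two different pairs of points of $A$ had the same sum, the corresponding derivative of $g$ would take some value four times. Hence $\binom{|A|}{2}\le q-1$, and so $|A|\le\sqrt{2q}+\frac12$. There are $q^4$ cosets.

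$ii)$ Otherwise $U\cap K$ contains two $\F_2$-independent elements $\lambda_1,\lambda_2$. For $\lambda\in K^*$, formula \eqref{B} shows that $\tr_E(\lambda f)$ has the polar form $\tr_K(\lambda T(\alpha\beta))$. This component is therefore not affine, and its derivative in direction $1$ is constant. Applying this to $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$, we find two linearly independent components of $g$ with constant derivative in direction $1$. Then $g(x+1)+g(x)$ takes at most $2^{n-2}$ values, which is impossible for an APN function.
\end{proof}

Call a set $A$ of nonzero directions a \emph{test set} if every quadratic function whose derivatives in the directions of $A$ are two-to-one is APN. It is known that the nonzero elements of a hyperplane form a test set; see \cite{CK}.

\begin{cor}
Let $n=5m$ with $m\ge2$. Every test set in $\F_{2^n}$ has at least $2^{4m+1}-1$ elements. In particular, for $n=10$ no test set is smaller than the one given by a hyperplane.
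\end{cor}

\begin{proof}
Let $V$ be any $m$-dimensional $\F_2$-subspace of $E$, and let $L$ be a linear permutation with $L(V)=K$. By Theorem~\ref{main}, the function $f\circ L$ is APN outside $V$ but is not APN. So a test set meets every such $V$. By the Bose--Burton theorem \cite{BB}, a set of nonzero vectors of $\F_2^n$ that meets every $m$-dimensional subspace has at least $2^{n-m+1}-1$ elements.
\end{proof}

\subsection{The Walsh spectrum}

\begin{thm}\label{walsh}
Let $f$ be as in Theorem~\ref{main}, and let $n=5m$.

i) If $\lambda\in\F_q^*$, then $R_\lambda=\F_q$ and $W_f(c,\lambda)\in\{0,\pm2^{3m}\}$ for all $c$.

ii) If $m$ is odd and $\lambda\notin\F_q$, then $W_f(c,\lambda)\in\{0,\pm2^{(n+1)/2}\}$ for all $c$.

iii) If $m$ is even, then exactly $\frac23(q^5-q)$ of the elements $\lambda\notin\F_q$ give bent components. For the other $\frac13(q^5-q)$, we have $W_f(c,\lambda)\in\{0,\pm2^{(n+2)/2}\}$ for all $c$.
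\end{thm}

\begin{proof}
Write $\lambda=\gamma+\mu$ with $\gamma\in E_0$ and $\mu\in K$. By \eqref{B}, the element $a=\alpha+u$ lies in $R_\lambda$ if and only if
\begin{equation}\label{rad}
\tr_K\Big(T(\gamma\alpha^2\beta)+T(\gamma\alpha\beta^2)+u^2T(\gamma\beta)+v^2T(\gamma\alpha)+\mu T(\alpha\beta)\Big)=0
\end{equation}
for all $\beta\in E_0$ and $v\in K$. If $\gamma=0$ and $\mu\neq0$, this says that $\alpha=0$, which proves $i)$. From now on let $\gamma\neq0$.

{\bf Claim.} $|R_\lambda|\le4$.

Let $a=\alpha+u\in R_\lambda$. Taking $\beta=0$ in \eqref{rad} gives $T(\gamma\alpha)=0$. Now replace $\beta$ by $t\beta$ and let $t$ run through $K$. We obtain
\begin{equation}\label{rad2}
\Big(T(\gamma\alpha^2\beta)+u^2T(\gamma\beta)+\mu T(\alpha\beta)\Big)^2=T(\gamma\alpha\beta^2)\qquad\text{for all }\beta\in E_0 .
\end{equation}
For $\beta=\gamma$ the left-hand side is zero, so $T(\gamma^3\alpha)=0$.

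Put $\delta=\gamma^3+T(\gamma^3)\in E_0$. The elements $\gamma$ and $\delta$ are linearly independent over $K$, because $\gamma$ has degree $5$. Furthermore,
\[
T(\gamma\delta)=T(\gamma)^4+T(\gamma^3)T(\gamma)=0,\qquad T(\gamma^3\delta)=T(\gamma^6)+T(\gamma^3)^2=0 .
\]
Lemma~\ref{key} therefore gives $D:=T(\gamma\delta^3)\neq0$. The plane $K\gamma+K\delta$ is totally isotropic in the four-dimensional space $E_0$, so it is its own orthogonal complement there. Since $\alpha$ is orthogonal to $\gamma$ and $\delta$, we can write $\alpha=x\gamma+y\delta$ with $x,y\in K$. For $\beta=\delta$, equation \eqref{rad2} becomes
\[
D^2y^4=Dy .
\]
Thus the additive map $a\mapsto y$ takes at most four values on $R_\lambda$.

It remains to show that this map is injective. Suppose that $y=0$, so that $\alpha=x\gamma$. Choose $\beta\in E_0$ with $T(\gamma\beta)=0$ and $T(\delta\beta)=1$. Then $T(\gamma^3\beta)=1$, and \eqref{rad2} gives $x^4=0$. Hence $\alpha=0$. Now \eqref{rad2} says that $u^2T(\gamma\beta)=0$ for all $\beta\in E_0$, and so $u=0$. This proves the claim.

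Next we count the pairs $(a,\lambda)$ of nonzero elements with $a\in R_\lambda$. For fixed $a$, the number of $\lambda\in E$ that annihilate the image of $B_f(a,\cdot)$ equals $|\ker B_f(a,\cdot)|$. By Theorem~\ref{main},
\[
\sum_{\lambda\neq0}\big(|R_\lambda|-1\big)=(q^5-q)+(q-1)^2 .
\]
By $i)$, the elements $\lambda\in K^*$ contribute $(q-1)^2$. Therefore
\begin{equation}\label{count}
\sum_{\lambda\notin K}\big(|R_\lambda|-1\big)=q^5-q .
\end{equation}
For $\lambda\notin K$, the dimension of $R_\lambda$ is at most $2$ and has the parity of $m$. If $m$ is odd, it equals $1$, which gives $ii)$. If $m$ is even, it equals $0$ or $2$, and \eqref{count} shows that it equals $2$ for exactly $\frac13(q^5-q)$ elements $\lambda$. This gives $iii)$.
\end{proof}

\subsection{Other extension degrees}

We now show that the degree five is essential. We need Weil's bound in the following form \cite{Bom,MM}. Let $\mathcal C$ be a smooth, projective, absolutely irreducible curve of genus $g$ over $E$. Let $h\in E(\mathcal C)$ have $t$ distinct geometric poles and a pole divisor of degree $d$. Suppose that $h$ is not of the form $r^2+r$ over the algebraic closure of $E$. Then
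\begin{equation}\label{weil}
\Big|\sum_P(-1)^{\tr_E(h(P))}\Big|\le(2g-2+t+d)\sqrt{|E|},
\end{equation}
where $P$ runs through the $E$-rational points of $\mathcal C$ that are not poles of $h$.

\begin{prop}\label{other}
The function $f_k$ of \eqref{fk} is not APN outside $\F_q$ if

i) $k=3$ and $m\geq2$; or

ii) $k\geq7$ and $m(k-6)\geq6$.

\noindent In particular, for $m\ge6$ and odd $k\ge3$, the function $f_k$ is APN outside $\F_q$ if and only if $k=5$.
\end{prop}

\begin{proof}
$i)$ A nonzero $\alpha\in E_0$ satisfies $\alpha^3+e\alpha\in K$ for some $e\in K$. Choose $c\in K\setminus\F_2$, and put $u=0$, $\beta=c\alpha$ and $v^2=(c^2+c)e$. Then \eqref{system} holds, while $a\notin K$ and $b\notin\{0,a\}$.

$ii)$ Put $Q=q^k$. Let $N$ be the number of pairs $(\alpha,\beta)\in E^2$ with
\[
\alpha\beta(\alpha+\beta)=1,\qquad T(\alpha)=T(\beta)=T(\alpha\beta)=0 .
\]
Each such pair solves \eqref{system} with $u=v=0$, and has $\alpha\notin K$ and $\beta\notin\{0,\alpha\}$. So it is enough to prove that $N>0$.

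The curve $\mathcal C: X^2Y+XY^2=Z^3$ is smooth and has genus $1$. Its points at infinity are $P_1=(1:0:0)$, $P_2=(0:1:0)$ and $P_3=(1:1:0)$. It therefore has at least $Q-2\sqrt Q-2$ affine points over $E$. View $\alpha=X/Z$ and $\beta=Y/Z$ as functions on $\mathcal C$. At $P_1$, the function $\alpha$ has a simple pole and $\beta$ has a double zero. At $P_2$ their roles are exchanged. At $P_3$, both have simple poles and $\alpha+\beta$ has a double zero.

Let $h=c_1\alpha+c_2\beta+c_3\alpha\beta$, where $(c_1,c_2,c_3)\in K^3$ is nonzero. Then $t\le3$ and $d\le4$. If $c_1\neq0$ or $c_2\neq0$, then $h$ has a simple pole at $P_1$ or at $P_2$. Otherwise put $r=\sqrt{c_3}\,\alpha$; then
$h+r^2+r=c_3\alpha(\alpha+\beta)+r$
has a simple pole at $P_3$. In all cases \eqref{weil} applies. After removing at most two points at infinity, we see that the sum of $(-1)^{\tr_E(h)}$ over the affine points has absolute value at most $7\sqrt Q+2$.

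Summing over all $(c_1,c_2,c_3)\in K^3$, we get
\[
q^3N\ \ge\ Q-2\sqrt Q-2-(q^3-1)\big(7\sqrt Q+2\big)\ \ge\ Q-q^3\big(7\sqrt Q+2\big).
\]
The hypothesis $m(k-6)\geq6$ means that $\sqrt Q\geq8q^3$. The right-hand side is then at least $q^3(\sqrt Q-2)$, which is positive.
\end{proof}

\section{Conclusions}

For every $q=2^m$ we constructed a quadratic function over $\F_{q^5}$ that is APN outside $\F_q$, and we determined its differential and Walsh spectra. For large $m$ it is far from every APN function, and its analogues in the other odd degrees are not APN outside $\F_q$. The function is affine on each coset of $\F_q$, and this is the only way in which it fails to be APN. By the appendix, the Dobbertin function can be viewed as one way of removing this defect, through terms of higher order. Two questions remain.

{\bf Open problem 1.} Is there an infinite family of APN functions, inequivalent to the Dobbertin functions, whose graphs have the graph of $f$ as their leading term in the sense of the appendix?

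{\bf Open problem 2.} Is there an infinite family of quadratic APN functions in dimensions prime to $6$ that are inequivalent to the Gold functions and to $x^3+{\rm Tr}^n_1(x^9)$?

\section{Appendix}

\subsection{From the Dobbertin function to $f$}

The following formal computation shows where $f$ comes from. None of the proofs above depends on it.

Let ${\rm N}$ be the norm from $\F_{q^5}$ to $\F_q$. For $x\neq0$ the Dobbertin function equals ${\rm N}(x)/x^2$. Its square root is $y=(1+s)/x$, where $s$ is defined by ${\rm N}(x)=(1+s)^2$. Write $x=1+w$ and $w=\xi+z$, with $T(\xi)=0$ and $z=T(w)$.

Regard $s$ and the five conjugates of $\xi$ as formal variables, subject only to $T(\xi)=0$. Give each conjugate of $\xi$ the weight $1$ and give $s$ the weight $2$. Let $O(j)$ stand for terms of weight at least $j$. Note that $S(\xi)$ is the second elementary symmetric function of the conjugates of $\xi$. Solving ${\rm N}(1+w)=1+s^2$ for $z$ therefore gives
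\[
z=S(\xi)+O(3).
\]
Put $Y=y+x^2+x+1$. Since $y=(1+s)(1+w+w^2+w^3+\cdots)$ and $x^2+x+1=1+w+w^2$, we have $Y=s+s\xi+\xi^3+O(4)$. Hence
\[
T(Y)=s+O(3),\qquad Y+T(Y)=\xi^3+T(\xi^3)+s\xi+O(4).
\]
The map $(x,y^2)\mapsto\big(\xi,\,T(Y),\,z,\,Y+T(Y)\big)$ is an $\F_2$-affine bijection from $E^2$ to $E_0\times K\times K\times E_0$. In these coordinates, the terms of lowest weight along the graph of the Dobbertin function are
\[
\big(\xi,\ s,\ S(\xi),\ \xi^3+T(\xi^3)+s\xi\big).
\]
For $k=5$ the function $S$ is constant on the cosets of $K$. By \eqref{split}, the last two entries are therefore the two coordinates of $f(\xi+\sqrt s)$.

\end{document}
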